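# A Short Proof of the Worst-Case Optimal Search Space for Defective Clique Enumeration

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-defective clique is a vertex set with at most $k$ missing edges. Jang, Nam, Park, and Kim showed that their clique-first branch-and-bound algorithm enumerates the maximal $k$-defective cliques of an $n$-vertex graph with $\mathcal O(3^{n/3}\cdot n^k)$ search tree nodes, which is worst-case optimal for constant $k$. Their proof is an induction on $k+1$ set sizes, closed by a long chain of inequalities between sums of products. We give a short counting proof for the same algorithm. We charge each missing edge to the endpoint that was added later, and call the multiset of charged vertices the *signature* of a node. There are at most $\binom{n+k}{k}$ signatures, and the nodes with any one signature obey the classical recurrence for ordinary cliques. This gives at most $3\cdot 3^{n/3}\binom{n+k}{k}$ nodes for all $n$ and $k$, which also improves the dependence on $k$. The bound for graphs of small degeneracy follows from the same count.

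**Keywords:** Defective clique, Branch-and-bound, Worst-case optimal

## 1 Introduction

Cliques are the basic model of dense groups in networks, but a single unobserved edge destroys a clique. The $k$-defective clique tolerates up to $k$ such edges. It was introduced to predict missing protein interactions [11].

For ordinary cliques, the worst case of enumeration is well understood. A graph can have $3^{n/3}$ maximal cliques [7], and the Bron–Kerbosch algorithm [1] with a suitable pivot rule runs in $\mathcal O(3^{n/3})$ time [8]. The exponent comes from one recurrence: a node has at most $y$ children, each child has at least $y$ fewer candidates, and $y\le 3^{y/3}$. Jang et al. [5] obtained the counterpart for defective cliques. For constant $k$, both the worst-case output size and the worst-case search space of their algorithm are $\Theta(3^{n/3}\cdot n^k)$.

*Existing analysis and limitations.* The difficult half of this result is the upper bound. Besides the $y$ branches that add no missing edge, a node may have many branches that do add one. The classical recurrence has no room for them, since it is tight at $y=3$.

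Jang et al. absorb these branches with the potential
$$2\cdot 3^{n_0/3}\Big(1+\sum_{i=1}^{\kappa}\prod_{j=i}^{\kappa}n_j\Big),$$
where $\kappa$ more missing edges are allowed and $n_j$ candidates would each add at most $j$. They estimate the potential for three kinds of children, and then compare the resulting polynomials term by term through several product inequalities and a telescoping sum. We know of no other proof of their theorem.

**Table 1.** Bounds on the search space of the algorithm of [5].

| | Number of nodes |
|---|---|
| Upper bound in [5] | $2\cdot 3^{n/3}(1+n+\dots+n^k)$ |
| Upper bound in this paper | $3\cdot 3^{n/3}\binom{n+k}{k}$ |
| Worst-case lower bound [5] | $3^{\lfloor n/3\rfloor}\binom{\lfloor n/3\rfloor}{k}$ |

*Contributions.* We leave the algorithm unchanged and replace its analysis.

- We assign a signature to every node and show that a signature occurs below at most one of the following branches: the pivot branch and the branches that add a missing edge (Section 3.2). For a fixed signature, all the extra branches therefore fit into the place of the pivot branch.
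- We deduce the upper bound from the classical one-variable recurrence (Section 3.3). The proof consists of Lemmas 3.2–3.4 and uses no cited result. For fixed $k$, the coefficient of $3^{n/3}n^k$ becomes $3/k!$ in place of $2$, which is smaller for every $k\ge2$ (Table 1).
- We recover the bound $\mathcal O(n\cdot 3^{\delta/3}(\delta\Delta)^k)$ of [5] for graphs of degeneracy $\delta$ and maximum degree $\Delta$ (Section 3.4).

## 2 Preliminaries

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges. For $S\subseteq V$, let $\overline E(S)$ be the set of non-adjacent pairs of distinct vertices of $S$. We call these pairs *missing edges*.

**Definition 2.1 ($k$-defective clique).** A set $S\subseteq V$ is a *$k$-defective clique* if $|\overline E(S)|\le k$. It is *maximal* if no proper superset is a $k$-defective clique.

The property is hereditary: it passes to subsets. Hence maximality can be tested by adding one vertex at a time.

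For $A\subseteq V$, let $\overline N_A(u)$ be the set of vertices of $A\setminus\{u\}$ that are not adjacent to $u$, and let $\overline N_A[u]=\overline N_A(u)\cup\{u\}$.

**Definition 2.2 (Cost).** The *cost* of a vertex $u\notin S$ is $c_S(u)=|\overline N_S(u)|$, the number of missing edges created by adding $u$ to $S$. The vertex is *free* if its cost is zero, and *costly* otherwise.

We use two elementary inequalities:
$$y\le 3^{y/3}\quad\text{for integers }y\ge1,\tag{1}$$
$$\binom{N+k}{k}\le 1+N+\dots+N^k\le 2N^k\quad\text{for integers }N\ge2.\tag{2}$$
For (1), check $y\le 3$ and note that $(1+1/y)^3<3$ for $y\ge3$. For (2), the left side counts multisets of size at most $k$ over $N$ symbols, and the middle counts sequences of length at most $k$.

### 2.1 Problem Statement

Given $G$, $k$, and a size threshold $q$, the task is to list the *solutions*, that is, the maximal $k$-defective cliques with at least $q$ vertices. The *search space* of a recursive algorithm is the number of nodes in its tree of recursive calls.

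### 2.2 Related Works

*Maximal cliques.* The recurrence that we use is the one behind the analysis of Tomita et al. [8] and behind Wood's short proof [9] of the Moon–Moser bound [7]. Eppstein et al. [4] combined pivoting with a degeneracy ordering.

*Defective cliques.* Dai et al. [3] gave pivot-based enumeration algorithms whose exponential base depends on $k$. Yang et al. [10] recently improved a base of this kind for finding a maximum defective clique. The idea of fixing the defects first and treating the rest as a clique problem appears in Luo et al. [6]. Their algorithm tries the possible sets of at most $2k$ endpoints of missing edges and solves a maximum clique problem for each. We record only one endpoint per missing edge, and only in the analysis.

*Relation to the original proof.* The algorithm, its correctness, the lower-bound construction, and the observation in Lemma 3.3 are due to Jang et al. [5]. We include their short proofs for completeness. Their analysis also uses the fact that adding the pivot raises the cost of its non-neighbors. The new ingredients here are the signature and Lemma 3.2, which make their potential unnecessary.

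## 3 A New Analysis of the Branch-and-Bound Algorithm

### 3.1 The Clique-First Algorithm

Algorithm 1 restates the algorithm of [5]. A call receives a $k$-defective clique $S$, called the *partial solution*, a set $C$ of candidates that may still be added, and a set $X$ of candidates that are excluded. The function $\mathrm{UB}(S,C)$ is any upper bound on the size of a $k$-defective clique between $S$ and $S\cup C$. In [5], it is a coloring bound of Chang [2].

**Algorithm 1.** Procedure $\mathrm{bnb}(S,C,X)$, first called as $\mathrm{bnb}(\emptyset,V,\emptyset)$.

1. If $C\cup X=\emptyset$ and $|S|\ge q$, output $S$.
2. Let $F$ be the set of free vertices of $C$.
3. If $F=\emptyset$, set $B\gets C$.
4. Otherwise, choose a *pivot* $p\in F$ minimizing $|\overline N_F[p]|$, and set $B\gets\overline N_C[p]$.
5. While $B\neq\emptyset$:
6. &emsp; If $\mathrm{UB}(S,C)<q$, return.
7. &emsp; Choose $b\in B$, taking a free vertex whenever $B$ has one.
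8. &emsp; Let $C'\subseteq C\setminus\{b\}$ and $X'\subseteq X$ keep exactly those $u$ with $|\overline E(S\cup\{b,u\})|\le k$.
9. &emsp; Call $\mathrm{bnb}(S\cup\{b\},C',X')$.
10. &emsp; Delete $b$ from $B$ and from $C$, and insert it into $X$.

Ties are broken arbitrarily. For a node $I$ of the search tree, $S,C,F,B$ denote the sets before the loop starts, and the *free vertices of $I$* are those in $F$. If $I$ branches on $b$, we write $I_b$ for that child and $\mathcal T_b$ for the subtree rooted at $I_b$.

Along any downward path, $S$ grows while $C$ and $F$ shrink. Line 10 thus gives the following property.

**Property 3.1.** *If a node branches on $u$ before $v$, then $u$ lies in no partial solution of $\mathcal T_v$.*

**Lemma 3.1 (Correctness).** *Algorithm 1 outputs exactly the solutions, each at one node.*

*Proof.* By heredity, Lines 8 and 10 keep $C\cup X$ equal to the set of all $u\notin S$ for which $S\cup\{u\}$ is a $k$-defective clique. So Line 1 outputs $S$ exactly when $S$ is a solution. By Property 3.1, distinct nodes have distinct partial solutions.

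Let $M$ be a solution, and consider a node with $S\subsetneq M\subseteq S\cup C$. Then $M$ meets $B$. This is clear if $B=C$. Otherwise, if $M$ missed $B$, the pivot would lie outside $M$ and be adjacent to all of $M$, contradicting maximality.

Until the loop chooses a vertex of $M$, we have $M\subseteq S\cup C$, so Line 6 does not return. The first chosen $b\in M$ gives a child with $S\cup\{b\}\subseteq M\subseteq S\cup\{b\}\cup C'$. Descending from the root in this way, we reach a node whose partial solution is $M$. ∎

### 3.2 Signatures of Search Tree Nodes

Fix the search tree $\mathcal T$ of an arbitrary call $\mathrm{bnb}(\hat S,\hat C,\hat X)$, and let $\kappa=k-|\overline E(\hat S)|$.

**Definition 3.1 (Signature).** The *signature* of a node $J$ is the function $\sigma_J:\hat C\to\mathbb Z_{\ge0}$ defined as follows. If $u$ is added on the path from the root to $J$, then $\sigma_J(u)$ is the cost of $u$ at the moment it is added. Otherwise, $\sigma_J(u)=0$.

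Each new missing edge is counted once, at its later endpoint, so $\sum_u\sigma_J(u)\le\kappa$. Thus a signature is a multiset of at most $\kappa$ vertices of $\hat C$, and
$$\text{the number of signatures is at most }\binom{|\hat C|+\kappa}{\kappa}.\tag{3}$$

Call a branching vertex of a node *special* if it is costly or is the pivot of that node. The next lemma is the key step.

**Lemma 3.2 (Separation).** *If a node branches on two distinct special vertices $u$ and $v$, then no signature occurs in both $\mathcal T_u$ and $\mathcal T_v$.*

*Proof.* Let $S$ be the partial solution of the node, and say that $u$ comes before $v$. Free vertices come first, and the pivot is the only free special vertex, so $v$ is costly. Take $J\in\mathcal T_u$ and $K\in\mathcal T_v$.

Case I: $u$ is costly. Then $\sigma_J(u)=c_S(u)>0$, whereas $\sigma_K(u)=0$ by Property 3.1.

Case II: $u$ is the pivot. Then $v\in\overline N_C[u]$, so $v$ is not adjacent to $u$. On the path to $J$, the vertex $v$ is either never added or added after $u$. Hence $\sigma_J(v)=0$ or $\sigma_J(v)\ge c_S(v)+1$. But $\sigma_K(v)=c_S(v)>0$.

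In both cases $\sigma_J\ne\sigma_K$. ∎

**Example 3.1.** Let $k=2$, $\hat S=\{s\}$, and $\hat C=\{p,x,v,w\}$, with missing edges $px,pv,pw,sv,sw$. The free vertices are $p$ and $x$. Suppose that the root takes $p$ as its pivot and branches on $p,x,v,w$ in this order, and that nothing is pruned. Written as multisets, the signatures are as follows.

| Subtree | Special | Signatures |
|---|---|---|
| $\mathcal T_p$ | yes | $\emptyset,\ \{x\},\ \{v,v\},\ \{w,w\}$ |
| $\mathcal T_x$ | no | $\emptyset,\ \{v\},\ \{w\},\ \{v,w\}$ |
| $\mathcal T_v$ | yes | $\{v\},\ \{v,w\}$ |
| $\mathcal T_w$ | yes | $\{w\}$ |

The three special subtrees share no signature. Multiplicities are essential here: they distinguish $\{v,v\}$ in $\mathcal T_p$ from $\{v\}$ in $\mathcal T_v$.

### 3.3 Theoretical Analysis

We begin with the lower bound, which uses the Moon–Moser graph as in [5].

**Theorem 3.1.** *Let $r=\lfloor n/3\rfloor$, and suppose that $k\le r$ and $q\le r+k$. Some $n$-vertex graph has at least $3^r\binom rk$ solutions. For constant $k$, this is $\Omega(3^{n/3}\cdot n^k)$.*

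*Proof.* Let the complement of $G$ consist of $r$ disjoint triangles and $n-3r$ isolated vertices. Take all the isolated vertices, two vertices from each of $k$ triangles, and one vertex from every other triangle. There are $3^r\binom rk$ such sets. Each has at least $r+k$ vertices and exactly $k$ missing edges. Each is maximal, because every remaining vertex lies in a triangle that the set already meets. ∎

For the upper bound, we first check that every child loses enough free vertices.

**Lemma 3.3.** *Consider a node with $F\neq\emptyset$ and pivot $p$, and let $y=|\overline N_F[p]|$. Every child has at most $|F|-y$ free vertices.*

*Proof.* The free vertices of a child $I_b$ lie in $F$. If $b$ is free, they avoid $\overline N_F[b]$, which has at least $y$ elements by the choice of $p$. If $b$ is costly, they avoid the $y$ vertices of $B\cap F=\overline N_F[p]$, which were deleted from $C$ before $b$ was chosen. ∎

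We now count the nodes one signature at a time.

**Lemma 3.4.** *Fix a signature $\sigma$, and let $t(I)$ be the number of nodes with signature $\sigma$ in the subtree rooted at $I$. If $I$ has $f$ free vertices, then*
$$t(I)\le 3\cdot3^{f/3}-1.$$

*Proof.* We use induction on the height of $I$. The claim holds for a leaf, since the right side is at least $2$.

Case I: $f=0$. Every branching vertex is costly, hence special. By Lemma 3.2, $\sigma$ occurs in at most one child subtree. If it occurs in none, then $t(I)\le1$. If it occurs in $\mathcal T_b$, then $\sigma(b)>0=\sigma_I(b)$, so $I$ itself is not counted. As $I_b$ has no free vertex, induction gives $t(I)=t(I_b)\le2$.

Case II: $f>0$. Let $y=|\overline N_F[p]|$. The non-special branching vertices lie in $\overline N_F[p]\setminus\{p\}$, so there are at most $y-1$ of them. By Lemma 3.2, $\sigma$ occurs in the subtree of at most one special vertex. So it occurs in at most $y$ child subtrees in all. Put $z=3^{(f-y)/3}\ge1$. Lemma 3.3 and induction give
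$$t(I)\le 1+y(3z-1).$$
If $y\ge2$, this is at most $3yz-1\le 3\cdot 3^{f/3}-1$ by (1). If $y=1$, it equals $3z\le4z-1\le3\cdot3^{f/3}-1$, because $4\le3^{4/3}$. ∎

Multiplying this bound by the number of signatures gives the main theorem.

**Theorem 3.2.** *If the root $(\hat S,\hat C,\hat X)$ has $f$ free vertices, then its search tree has at most*
$$3\cdot3^{f/3}\binom{|\hat C|+\kappa}{\kappa}$$
*nodes. In particular, for all $k\ge0$ and $n\ge2$, Algorithm 1 generates at most*
$$3\cdot3^{n/3}\binom{n+k}{k}\le6\cdot3^{n/3}\cdot n^k$$
*nodes.*

*Proof.* Apply Lemma 3.4 at the root and sum over the signatures, using (3). For the call $\mathrm{bnb}(\emptyset,V,\emptyset)$, we have $f=|\hat C|=n$ and $\kappa=k$. The last inequality is (2). ∎

By Lemma 3.1, every solution occupies its own node. Theorems 3.1 and 3.2 therefore show that, for constant $k$ and $q\le n/3$, the worst-case output size and the worst-case search space are both $\Theta(3^{n/3}\cdot n^k)$. This is the worst-case optimality theorem of [5].

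The binomial form also covers growing $k$. If $k=o(n)$, then $\binom{n+k}{k}=2^{o(n)}$, so the search space is at most $3^{n/3+o(n)}$. The factor $n^k$ gives this conclusion only for $k=o(n/\log n)$.

**Theorem 3.3.** *If $\mathrm{UB}$ takes $\mathcal O(n+m)$ time, as it does in [5], then Algorithm 1 runs in $\mathcal O\big((n+m)\cdot3^{n/3}\binom{n+k}{k}\big)$ time. For graphs without isolated vertices, this is $\mathcal O(m\cdot3^{n/3}\cdot n^k)$.*

*Proof.* One scan of the adjacency lists computes all costs, and another finds the pivot. So Lines 1–4 take $\mathcal O(n+m)$ time, and so does each loop iteration apart from its recursive call. Every iteration either creates a child or ends the call. Now apply Theorem 3.2. ∎

### 3.4 Using the Diameter-Two Property

For $q\ge k+2$, every solution has diameter at most two, and Jang et al. use this to split the search [5, Algorithm 2]. Take a degeneracy ordering $(v_1,\dots,v_n)$, in which each vertex has at most $\delta$ later neighbors. For each $i$, their algorithm calls $\mathrm{bnb}(\{v_i\},C_i,X_i)$. Here $C_i$ consists of the vertices after $v_i$ that are adjacent to $v_i$ or to a later neighbor of $v_i$. The set $X_i$ plays no role in our count.

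**Theorem 3.4.** *These $n$ calls generate at most $3n\cdot3^{\delta/3}\binom{\delta\Delta+k}{k}$ nodes in total. For $\delta\Delta\ge2$, this is at most $6n\cdot3^{\delta/3}(\delta\Delta)^k$.*

*Proof.* The free vertices of the $i$-th root are the later neighbors of $v_i$, so there are at most $\delta$ of them. Each has at most $\Delta-1$ neighbors other than $v_i$. Hence $|C_i|\le\delta+\delta(\Delta-1)=\delta\Delta$. Apply Theorem 3.2 to each call, and then (2). ∎

Lemmas 3.2–3.4 do not depend on when Line 6 returns. The node bounds therefore also hold for the maximum $k$-defective clique search of [5], which raises $q$ during the run.

## 4 Conclusion

We gave a short proof that the clique-first algorithm of Jang et al. has a worst-case optimal search space. The two factors of the bound have separate explanations: $\binom{n+k}{k}$ counts the ways to charge the missing edges, and $3^{n/3}$ is the ordinary clique bound for each way. For fixed $k$ and large $n$, the upper and lower bounds now differ by a factor of $\mathcal O(3^k)$. It would be interesting to close this gap, and to see whether signatures simplify the analysis of other clique relaxations.
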